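\documentclass{article}
\usepackage{a4,amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ho}{{\rm H}}
\newcommand{\cf}{{\rm cf}\,}
\newcommand{\cor}{{\rm cor}}
\newcommand{\res}{{\rm res}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Der}{{\rm Der}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Sim}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newenvironment{Proof}{\noindent{\it Proof:}}{\hfill{\it q.e.d.}\medskip}
\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Rem}[Def]{Remark}
\begin{document}

\title{The simple factors of the first Hochschild cohomology Lie algebra of a modular group algebra}
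\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\renewcommand\abstractname{R\'esum\'e}
\begin{abstract}
Soit $k$ un corps alg\'ebriquement clos de caract\'eristique $p\ge5$. Nous
d\'eterminons toutes les alg\`ebres de Lie simples qui sont facteurs de
composition de $\Ho^1(kG,kG)$, lorsque $G$ parcourt une classe de groupes finis
contenant les groupes $p$-r\'esolubles.
\end{abstract}
\renewcommand\abstractname{Abstract}
\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p\ge5$. We determine
the simple Lie algebras which occur as composition factors of $\Ho^1(kG,kG)$ when
$G$ ranges over the finite $p$-solvable groups, or more generally over the finite
groups having no simple section with Schur multiplier of order divisible by $p$.
They are the classical algebras of types $A$, $B$, $C$, $D$, the Jacobson--Witt
algebras and one series of Hamiltonian algebras. Each of them already occurs for
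a group with a normal Sylow $p$-subgroup.
\end{abstract}
\bigskip
{\bf 2020 Mathematics Subject Classification:} 16E40 17B50 20C20

\bigskip
{\bf Keywords}: Hochschild cohomology, Lie algebra, group algebra, block, transfer

\section{Introduction}

The outer derivations of an algebra $\Lambda$ form the Lie algebra
$\Ho^1(\Lambda,\Lambda)$, the part of degree one of Gerstenhaber's structure on
Hochschild cohomology \cite{Ge}. For monomial algebras, Strametz \cite{St} showed
that, when no derivation lowers the length of paths, its semisimple quotient is a
product of algebras $\mathfrak{pgl}_n$. She then considered groups with a normal
cyclic Sylow $p$-subgroup and found the Witt algebra. Eisele and Raedschelders
\cite{ER} described the corresponding quotient for algebras which are not wild.

For group algebras and their blocks the Lie structure is much less understood
(see \cite{Li}). Linckelmann and Rubio y Degrassi \cite{LR} proved that if a
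block has one simple module and its first Hochschild cohomology is simple, then
the latter is a Jacobson--Witt algebra. Benson, Kessar and Linckelmann \cite{BKL}
computed the Batalin--Vilkovisky operator and applied it to questions of
solvability. Antrobus \cite{An} gave a solvability criterion for $p$-groups of
odd order. Linckelmann and Wang \cite{LW1,LW2} gave criteria for blocks and
studied those with a normal defect group.

The aim of this paper is to find which simple Lie algebras are involved when
$\Ho^1(kG,kG)$ is not solvable. Let $\Sim$ be the following list:
$$\mathfrak{psl}_n\ (n\ge2),\quad \mathfrak{so}_n\ (n\ge5),\quad
  \mathfrak{sp}_{2n}\ (n\ge2),\quad W(n,1)\ (n\ge1),\quad
  \mathfrak{b}_n\ (n\ge1).$$
Here $W(n,1)=\Der\,k[X_1,\ldots,X_n]/(X_1^p,\ldots,X_n^p)$, and $\mathfrak{b}_n$
is the simple Hamiltonian algebra of dimension $p^{2n}-1$ with basis $e_a$,
$0\ne a\in\F_p^{2n}$, and bracket $[e_a,e_b]=\omega(a,b)e_{a+b}$, where $\omega$
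is a nondegenerate alternating form (see \cite{Bl}). Consider the condition
\begin{itemize}
\item[(M)] no nonabelian simple section of $G$ has a Schur multiplier of order
divisible by $p$.
\end{itemize}
Every $p$-solvable group satisfies (M). We prove that, for $p\ge5$, the
nonabelian composition factors of $\Ho^1(kG,kG)$, as $G$ ranges over the groups
satisfying (M), are exactly the members of $\Sim$ (Theorem \ref{main}). In
particular no exceptional, special, contact or Melikian algebra occurs. The proof
does not use the classification of finite simple groups. That classification
shows that, for $p\ge5$, condition (M) only forbids sections ${\rm PSL}_n(q)$
with $p\mid(n,q-1)$ and ${\rm PSU}_n(q)$ with $p\mid(n,q+1)$. We have not been
able to remove (M), and we do not treat the primes $2$ and $3$.

The paper is arranged as follows. In section 2 we filter the Lie algebra by
ideals of transfers, on the model of Brauer's filtration of the center by defect
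groups, and compare the layers with the Lie algebras of centralizers. In section
3 we show that the remaining layer is solvable unless the group is essentially a
$p$-group whose elements of order $p$ are central. Section 4 deals with certain
graded subalgebras of $W(n,1)$. In section 5 we identify the ones which come from
such $p$-groups. The use of transfers from centralizers there should be compared
with the criterion of \cite{An}. Section 6 contains the main theorem and the
examples.

We fix some notation. The field $k$ is algebraically closed of characteristic
$p\ge5$. Groups are finite and algebras are finite dimensional. The Jacobson
radical of $A$ is $J(A)$. The derivations of $A$ with image in $J(A)^2$ raise the
radical filtration, so they form a nilpotent Lie algebra. For a Lie algebra $L$
we denote by $\cf L$ the set of isomorphism classes of nonabelian factors of a
composition series, each term of the series being an ideal of the next. If $I$ is
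an ideal, then $\cf L=\cf I\cup\cf(L/I)$. For a $p$-group $K$, $\Phi(K)$ is the
Frattini subgroup and $\Omega(K)$ is the subgroup generated by the elements of
order $p$. We call $K$ {\em $p$-central} if $\Omega(K)\le Z(K)$.

\section{Transfers and the Lie bracket}

Our induction needs pairs of groups. Let $G$ be a normal subgroup of $\Gamma$,
let $\Gamma$ act on $kG$ by conjugation, and put
$$L(\Gamma,G):=\Ho^1(\Gamma,kG).$$
A cocycle $c$ gives the derivation $D_c:g\mapsto c(g)g$ of $k\Gamma$. In this way
$L(\Gamma,G)$ is the Lie subalgebra of $\Ho^1(k\Gamma,k\Gamma)$ coming from the
derivations which preserve the $\Gamma/G$-grading, and $L(G,G)=\Ho^1(kG,kG)$. The
bracket is
\begin{equation}\label{br}
[c,c'](g)=D_c(c'(g))-D_{c'}(c(g))+c'(g)c(g)-c(g)c'(g).
\end{equation}
A cocycle which vanishes on $G$ has values in $Z(kG)$. Hence the restriction
$L(\Gamma,G)\to L(G,G)$ is a Lie algebra morphism with abelian kernel. If
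$\varepsilon$ is a $\Gamma$-stable central idempotent of $kG$, then
$\varepsilon L(\Gamma,G)$ is a direct factor of $L(\Gamma,G)$.

We use the following known facts. There are identifications
$$\Ho^*(k\Gamma,k\Gamma)=\Ho^*(\Gamma,k\Gamma)
  =\bigoplus_{x}\Ho^*(C_\Gamma(x),k),$$
where $x$ runs over representatives of the conjugacy classes, and the first one
respects cup products \cite{SW}. If $K$ centralizes $x$ and
$\beta\in\Ho^*(K,k)$, then $\cor_K^\Gamma(\beta x)$ is the element
$\cor_K^{C_\Gamma(x)}\beta$ of the summand of $x$. There is an operator $\Delta$
of degree $-1$ such that, for $f$ and $g$ of degree one,
\begin{equation}\label{bv}
[f,g]=\pm\Delta(fg)\pm\Delta(f)g\pm f\Delta(g),
\end{equation}
with signs independent of the algebra \cite{Tr}. On the summand of $x$ it is the
contraction $\iota_x$ with the central element $x$ of $C_\Gamma(x)$. This
contraction is additive in $x$, and it commutes with restriction and
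corestriction between groups in which $x$ is central \cite[Theorem 1.1]{BKL}.

\begin{Def}
A {\em family} of a subgroup $H$ of $\Gamma$ is a set $\X$ of $p$-subgroups of
$H$, closed under conjugation and under taking subgroups, such that
$\Omega(K)\in\X$ implies $K\in\X$. For $n\le2$ let
$T^n_H(\X)\subset\Ho^n(H,kG)$ be spanned by the classes $\cor_K^H(\beta x)$,
where $K\in\X$, $x\in C_G(K)$ and $\beta$ is a product of $n$ elements of
$\Ho^1(K,k)$.
\end{Def}

For $n\le1$ and the family of all $p$-subgroups this space is $\Ho^n(H,kG)$.

\begin{Lem}\label{ideal}
Let $\X$ and $\Y$ be families.
\begin{enumerate}
\item[(i)] $T^m_H(\X)\,T^n_H(\Y)\subset T_H^{m+n}(\X\cap\Y)$ for $m+n\le2$.
\item[(ii)] For $n=1,2$, the image under $\Delta$ of a generator
$\cor_K^\Gamma(\beta x)$ is zero or of the form $\cor_{K_1}^\Gamma(\beta_1x)$,
where $K_1$ is a $p$-group with $\Omega(K_1)=\Omega(K)$. Thus
$\Delta T^n_\Gamma(\X)\subset T^{n-1}_\Gamma(\X)$.
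\item[(iii)] $T^1_\Gamma(\X)$ is an ideal of $L(\Gamma,G)$.
\end{enumerate}
\end{Lem}

\begin{Proof}
{\it (i)}\ : This is the Mackey formula for products.

{\it (ii)}\ : Let $w$ be the $p$-part of $x$, and put $K_1=K\langle w\rangle$ and
$m=|K_1:K|$. We have $\iota_x=\iota_w$, so the image is
$\cor_{K_1}^\Gamma(\beta_1x)$ with $\beta_1=\iota_w\cor_K^{K_1}\beta$. We may
assume $m>1$. If $w^m\in\Phi(K)$, every element of $\Ho^1(K,k)$ extends to $K_1$.
Then $\beta$ is a restriction and $\cor_K^{K_1}\beta=0$. Suppose that
$w^m\notin\Phi(K)$. If $uw^i$ had order $p$, with $u\in K$ and $0<i<m$, then
$w^{ip}=u^{-p}\in\Phi(K)$. This forces $ip=jm$ with $0<j<p$, and hence
$w^m\in\Phi(K)$. So $\Omega(K_1)=\Omega(K)$.

{\it (iii)}\ : Combine {\it (i)}, {\it (ii)} and (\ref{bv}).
\end{Proof}

For a $p$-subgroup $K$ of $\Gamma$ write $K^\circ=\Omega(K\cap G)$. Let
$T(\Gamma,G)$ be the ideal attached to the family of those $K$ with
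$K^\circ\le Z(G)$.

\begin{Prop}\label{local}
Every element of $\cf(L(\Gamma,G)/T(\Gamma,G))$ lies in
$\cf L(N_\Gamma(R),C_G(R))$ for some $p$-subgroup $R$ of $G$ which is not central
in $G$.
\end{Prop}

\begin{Proof}
For a $p$-subgroup $R=\Omega(R)$ of $G$, let $T_R$ be the ideal attached to the
family of those $K$ for which $K^\circ$ is conjugate to a subgroup of $R$. Let
$T'_R$ be the sum of the $T_{R'}$ with $R'<R$. The $T_R$ add up to $L(\Gamma,G)$,
and $T_R\subset T(\Gamma,G)$ if $R$ is central. So it is enough to prove that
$\cf(T_R/T'_R)\subset\cf L(N,C)$, where $N=N_\Gamma(R)$ and $C=C_G(R)$.

Consider the families $\X=\{K\mid K^\circ\le R\}$ and $\Y=\{K\mid R\not\le K\}$
of $N$. Let $\pi:\Ho^*(N,kG)\to\Ho^*(N,kC)$ be induced by the projection along
$k[G\setminus C]$, and put $b=\pi\circ\res_N$. The spaces $\pi T^n_N(\X)$ and
$\pi T^n_N(\Y)$ are those attached to $\X$ and $\Y$ for the pair $(N,C)$. No
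element of $G\setminus C$ is centralized by $R$. Therefore
\begin{equation}\label{brauer}
\res_Nf\equiv b(f)\pmod{T^n_N(\Y)}\qquad\mbox{for $f$ of degree }n\le1.
\end{equation}
On the summand of $x\in C$ the map $b$ is the restriction from $C_\Gamma(x)$ to
$C_N(x)$, so it commutes with $\Delta$. By (\ref{brauer}), (\ref{bv}) and Lemma
\ref{ideal}, it induces a morphism of Lie algebras
$$\bar b:L(\Gamma,G)\longrightarrow L(N,C)/\pi T^1_N(\Y).$$
The Mackey formula shows that $\bar b(T'_R)=0$. Modulo $T'_R$, the ideal $T_R$ is
spanned by the classes $g=\cor_K^\Gamma(\varphi x)$ with $K^\circ=R$. For these
we have $K\le N$ and $x\in C$. Moreover $R\le{}^\gamma K$ implies $\gamma\in N$,
so the Mackey formula gives $\bar b(g)=\cor_K^N(\varphi x)$. Hence $\bar b(T_R)$
is the image of $\pi T^1_N(\X)$, which is an ideal.

It remains to see that the kernel of $\bar b$ on $T_R/T'_R$ is central. Let
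$\bar b(f)=0$. By (\ref{brauer}) we have $\res_Nf\in T^1_N(\Y)$ and
$\res_N\Delta f\in T^0_N(\Y)$. For $g$ as above we have
$g\in\cor_N^\Gamma T^1_N(\X)$ and, by Lemma \ref{ideal},
$\Delta g\in\cor_N^\Gamma T^0_N(\X)$. By Frobenius reciprocity, each of $fg$,
$\Delta(f)g$ and $f\Delta(g)$ lies in $\cor_N^\Gamma T^n_N(\X\cap\Y)$ for the
appropriate $n$. The members $K$ of $\X\cap\Y$ satisfy $K^\circ<R$. So
$[f,g]\in T'_R$ by (\ref{bv}) and Lemma \ref{ideal}.
\end{Proof}

\section{Reduction to $p$-central groups}

We now study $T(\Gamma,G)$. Let $E$ be the subgroup of $Z(G)$ generated by its
elements of order $p$. By the Mackey formula, the restriction of $T(\Gamma,G)$ to
$G$ is contained in $T(G,G)$.

\begin{Lem}\label{square}
Let $f\in T(G,G)$.
\begin{enumerate}
\item[(i)] If $\Omega(O_p(G))\ne E$, then $f$ is represented by a cocycle with
values in $J(kG)^2$.
\item[(ii)] Let $N$ be a normal subgroup of $G$ whose center has order prime to
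$p$. Let $e$ be a block idempotent of $kG$ which covers blocks of $kN$ of
positive defect. Then $ef$ is represented by a cocycle with values in $J(kG)^2$.
\end{enumerate}
\end{Lem}

\begin{Proof}
We may take $f=\cor_K^G(\varphi x)$. Replacing $K$ by $KE$, we may assume that
$\Omega(K)=E$. Corestriction preserves the property of having values in a given
ideal, so it is enough to corestrict to a suitable intermediate group.

{\it (i)}\ : Put $O=O_p(G)$ and let $Y$ be the preimage of $\Omega(Z(O/E))$ in
$O$. As $p$ is odd, the $p$th power map is a homomorphism $Y\to E$. Its kernel
$M$ is normal in $G$, has exponent $p$, and satisfies $[M,M]\le E$. A maximal
normal elementary abelian subgroup of $O$ contains every element of order $p$
which centralizes it \cite[III.12.1]{Hu}. So $E$ is not such a subgroup. Hence
$O$ has a normal elementary abelian subgroup containing $E$ with index $p$, and
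$M\ne E$.

By the Baer correspondence, $M$ is a Lie algebra over $\F_p$ with group law
$ab=a+b+\frac12[a,b]$, and automorphisms of $M$ are linear. Let $W\ne0$ be a
linear complement of $E$. Since $K\cap M=E$, the set $W$ is a transversal of $K$
in $KM$. So $\cor_K^{KM}(\varphi x)$ is the class of the cocycle
$$c(g)=\sum_{t\in W}\varphi(t^{-1}gt')\,txt^{-1},$$
where $t'\in W$ is determined by $t^{-1}gt'\in K$. If $g\in K$, then
$t^{-1}gt'=gz$, where $-z$ is the component in $E$ of $g^{-1}tg$. If $g\in M$,
then $t^{-1}gt'$ is the component of $g$ in $E$ minus $\frac12[t,g]$. In both
cases $\varphi(t^{-1}gt')$ is an affine function of $t$. The image of
$txt^{-1}x^{-1}$ in $M/[M,M]$ is linear in $t$, so $txt^{-1}$ is an affine
function of $t$ modulo the ideal $I=J(kM)^2kG$. Modulo $I$, then, $c(g)$ is the
sum over $W$ of a polynomial function of degree at most $2<p-1$. Such a sum is
zero. As $K$ and $M$ generate $KM$, all values of $c$ lie in $I\subset J(kG)^2$.

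{\it (ii)}\ : Here $K\cap N=1$, because $\Omega(K\cap N)\le E\cap N=1$. So
$\varphi$ extends to a homomorphism $\tilde\varphi$ on $KN$, and
$$\cor_K^{KN}(\varphi x)=\tilde\varphi\cdot yx,\qquad
  y=\sum_{n\in N}n\,\sigma(n^{-1})\in kN,$$
where $\sigma$ is conjugation by $x$. For $a\in J(kN)$, the coefficient of $1$ in
$ya$ is the trace of the nilpotent endomorphism $u\mapsto\sigma^{-1}(au)$ of
$kN$, so it is zero. Hence $yJ(kN)=0$ and $y$ lies in the socle of $kN$.

In a block of positive defect, every indecomposable projective module has Loewy
length at least $3$. Indeed, one of Loewy length $2$ would be a self-extension of
a simple module, and the Cartan matrix of the block would be $(2)$, whereas its
determinant is a power of $p$. So the socle of such a block is contained in the
square of its radical. Therefore $eyx\in J(kN)^2kG\subset J(kG)^2$.
\end{Proof}

We shall use the theorem of K\"ulshammer and Puig \cite[Theorem 1.12]{KP} in its
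graded form (see \cite{CMT}). Let $N$ be normal in $H$ and let $c$ be an
$H$-stable nilpotent block of $kN$ with defect group $Q$. Then there are a group
$H_1$ with a normal subgroup $Q$ such that $H_1/Q\simeq H/N$, a class
$\alpha\in\Ho^2(H_1/Q,k^\times)$, and a full idempotent $i$ of $kNc$, such that
$i\,kH\,i\simeq k_\alpha H_1$ as $H/N$-graded algebras.

\begin{Lem}\label{kp}
Let $N\le G$ be normal in $\Gamma$. Let $c$ be a nilpotent block of $kN$ with
defect group $Q$, let $\tilde c$ be the sum of its $\Gamma$-conjugates, and let
$G_c$ be its stabilizer in $G$. Then $\tilde cL(\Gamma,G)$ is isomorphic to a
direct factor of some $L(\Gamma',G')$, where $G'$ has a central $p'$-subgroup
$Z'$ such that $G'/Z'$ has $Q$ as a normal subgroup with quotient $G_c/N$.
\end{Lem}

\begin{Proof}
If an algebra $A$ is graded by a group, its Hochschild complex is the direct sum
of the subcomplex of cochains preserving the degree and of the subcomplex spanned
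by the other homogeneous cochains. For a full idempotent $i$ of trivial degree,
the isomorphism of Lie algebras $\Ho^1(A,A)\to\Ho^1(iAi,iAi)$ is given by
restriction of cochains, so it respects this decomposition.

Apply this to $A=k\Gamma\tilde c$, graded by $\Gamma/G$. Let $H$ be the
stabilizer of $c$ in $\Gamma$. The idempotent $c$ is full in $A$ and $cAc=kHc$.
Hence $\tilde cL(\Gamma,G)$ is the degree preserving part of the first Hochschild
cohomology of $k_\alpha H_1$. This algebra is a direct factor of $k\Gamma'$, for
a central extension $\Gamma'$ of $H_1$ by a $p'$-group $Z'$. Take for $G'$ the
preimage of $G_c/N$ in $\Gamma'$.
\end{Proof}

\begin{Thm}\label{reduction}
Suppose that $G$ satisfies {\rm (M)}. Then every element of $\cf L(\Gamma,G)$
lies in $\cf L(\Gamma',P)$ for some group $\Gamma'$ and some $p$-central normal
$p$-subgroup $P$ of $\Gamma'$.
\end{Thm}

\begin{Proof}
Put $Z_0=O_{p'}(Z(G))$. We use induction on $|G:Z_0|$. Let $e$ be a block
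idempotent of $kG$ and $\varepsilon$ the sum of its $\Gamma$-conjugates. It is
enough to treat $\varepsilon L(\Gamma,G)$.

Suppose first that $e$ covers a nilpotent block $c$ of a normal subgroup $N$ of
$\Gamma$ such that $Z_0\le N\le G$ and $N/Z_0$ is not a $p$-group. Then
$\varepsilon L(\Gamma,G)$ is a direct factor of $\tilde cL(\Gamma,G)$. The group
$G'$ of Lemma \ref{kp} satisfies (M), and
$$|G':Z'|\le|N|_p\,|G:N|<|G:Z_0|.$$
So the induction hypothesis applies.

Suppose now that there is no such $N$. Then $O_{p'}(G)=Z_0$. The induction
hypothesis applies to the pairs $(N_\Gamma(R),C_G(R))$ of Proposition
\ref{local}. We are therefore done if $\varepsilon T(\Gamma,G)$ is solvable. As
restriction to $G$ has abelian kernel, this holds in either situation of Lemma
\ref{square}.

Let $N$ be the product of the components of $G$. By (M), its center has order
prime to $p$. If $N\ne1$, the blocks of $NZ_0$ covered by the conjugates of $e$
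are not nilpotent. So the covered blocks of $N$ have positive defect, and Lemma
\ref{square} {\it (ii)} applies.

We may thus assume that $N=1$ and $\Omega(P)=E$, where $P=O_p(G)$. The
generalized Fitting subgroup of $G$ is then $P\times Z_0$. A $p'$-element of $G$
centralizes $\Omega(P)$, hence $P$ \cite[IV.5.12]{Hu}, and so it lies in $Z_0$.
Therefore $G=P\times Z_0$ with $P$ $p$-central. Let $\Gamma_e$ be the stabilizer
of $e$. Then $kGe\simeq kP$ as $\Gamma_e$-algebras, and Shapiro's lemma together
with (\ref{br}) gives $\varepsilon L(\Gamma,G)\simeq L(\Gamma_e,P)$.
\end{Proof}

\section{Graded subalgebras of the Jacobson--Witt algebra}

Let $U$ be a vector space over $\F_p$, with dual $U^*$, and let $X^a$, $a\in U$,
be the basis of its group algebra $kU$. For $\varphi\in U^*$ put
$\theta_\varphi(X^b)=\varphi(b)X^b$. The Lie algebra $W(U)=\Der\,kU$ is
isomorphic to $W(\dim U,1)$. It is spanned by the $X^a\theta_\varphi$, and
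\begin{equation}\label{witt}
[X^a\theta_\varphi,X^b\theta_\chi]
  =X^{a+b}\theta_{\varphi(b)\chi-\chi(a)\varphi}.
\end{equation}

Let a group $F$ act linearly on $U$, and let $U_F=U/[U,F]$. An $F$-invariant
derivation of $kU$ preserves the kernel of $kU\to kU_F$, which is generated by
the elements $\gamma u-u$ with $\gamma\in F$ and $u\in kU$. This gives a morphism
$W(U)^F\to W(U_F)$. The elements of its kernel preserve $J=J(kU)$, and they act
on $J/J^2=k\otimes U$ by $F$-linear maps with image in $k\otimes[U,F]$.

\begin{Def}
A {\em system} on $U$ is a collection of subspaces $T_a\subset U^*$, $a\in U$,
such that $T_0=U^*$, $T_{ja}=T_a$ for $j\in\F_p^\times$, and the $k$-span $\h(U)$
of the $X^a\theta_\varphi$ with $\varphi\in T_a$ is a subalgebra of $W(U)$. A
{\em root} is a pair $(a,\varphi)$ with $a\ne0$ and $0\ne\varphi\in T_a$. The
system is {\em full} if all $T_a=U^*$. It is {\em symplectic} if
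$T_a=\F_p\,\omega(a,\cdot)$ for $a\ne0$, with $\omega$ a nondegenerate
alternating form. A subspace $U_1$ is {\em invariant} if $a\in U_1$ for every
root $(a,\varphi)$ with $\varphi(U_1)\ne0$.
\end{Def}

Let $U_1$ be invariant. Restricting linear forms gives a system on $U_1$, and
restricting derivations to $kU_1$ gives a surjection $\h(U)\to\h(U_1)$. On
$U/U_1$ we get a system by letting $T_{\bar a}$, for $\bar a\ne0$, be the sum of
the $T_a$ with $a\in\bar a$. The kernel of $\h(U)\to\h(U_1)$ maps onto
$\h(U/U_1)$. The kernel of this second map is nilpotent, since it consists of
$kU_1$-linear derivations with image in $J(kU_1)kU$.

A system is {\em irreducible} if its only invariant subspaces are $0$ and $U$.
If it is irreducible and has a root, then the vectors $a$ of the roots span $U$
and the forms $\varphi$ of the roots span $U^*$. We call a system {\em good} if
each irreducible subquotient which has a root is full or symplectic.

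\begin{Lem}\label{sympl}
Suppose that an irreducible system is spanned by a nonempty set $\mathcal{P}$ of
roots such that, for all $(a,\varphi),(b,\chi)\in\mathcal{P}$,
$$\varphi(a)=0\qquad\mbox{and}\qquad\varphi(b)=0\Leftrightarrow\chi(a)=0.$$
Then it is symplectic.
\end{Lem}

\begin{Proof}
For $(a,\varphi)\in\mathcal{P}$ and $j\in\F_p^\times$, consider the transvection
$\tau(u)=u+j\varphi(u)a$. It sends $(b,\chi)\in\mathcal{P}$ to
$(b+j\varphi(b)a,\ \chi-j\chi(a)\varphi)$. This is $(b,\chi)$ if $\varphi(b)=0$.
Otherwise it is a root, as we see by bracketing $X^{j\varphi(b)a}\theta_\varphi$
with $X^b\theta_\chi$. So the group $H$ generated by these transvections
preserves the system. It is irreducible on $U$. An irreducible linear group over
$\F_p$, $p$ odd, which is generated by transvections is ${\rm SL}(U)$ or a
symplectic group \cite{Mc}. Thus $H$ is transitive on the nonzero vectors, and
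each of them is proportional to the vector of a root in $\mathcal{P}$.

The hypothesis now shows that two roots of $\mathcal{P}$ with proportional
vectors have forms with the same kernel. So $\dim T_a=1$ for $a\ne0$, and the
stabilizer of $a$ in $H$ fixes a hyperplane. This excludes ${\rm SL}(U)$ when
$\dim U\ge3$. Hence $H$ is the symplectic group of a form $\omega$, and its
transvections satisfy $\varphi\in\F_p\,\omega(a,\cdot)$.
\end{Proof}

If $F$ acts on a Lie algebra $\mathfrak{l}$ by automorphisms, the image
$\Tr_F\mathfrak{l}$ of $\sum_{\gamma\in F}\gamma$ is an ideal of
$\mathfrak{l}^F$. The action need not be faithful, and $p$ may divide $|F|$.

\begin{Lem}\label{norm}
For an $F$-stable ideal $\mathfrak{i}$ of $\mathfrak{l}$ we have
$\cf\Tr_F\mathfrak{l}=\cf\Tr_F\mathfrak{i}\cup\cf\Tr_F(\mathfrak{l}/\mathfrak{i})$.
\end{Lem}

\begin{Proof}
The kernel $\kk$ of the surjection
$\Tr_F\mathfrak{l}\to\Tr_F(\mathfrak{l}/\mathfrak{i})$ contains
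$\Tr_F\mathfrak{i}$, and
$[\kk,\kk]\subset[\mathfrak{i}^F,\Tr_F\mathfrak{l}]\subset\Tr_F\mathfrak{i}$.
\end{Proof}

\begin{Prop}\label{norms}
If $F$ acts linearly on $U$ and preserves a good system, then
$\cf\Tr_F\h(U)\subset\Sim$.
\end{Prop}

\begin{Proof}
By Lemma \ref{norm} we may assume that $U$ has no proper nonzero $F$-stable
invariant subspace. We may also assume that there is a root, since otherwise
$\h(U)$ is abelian. Then $U$ is the sum of the distinct conjugates
$U_1,\ldots,U_m$ of a minimal nonzero invariant subspace, and these intersect
pairwise in $0$. The form of a root is nonzero on some $U_i$. Its vector then
lies in $U_i$, so the form vanishes on the other conjugates. The forms of the
roots of $U_i$ span $U_i^*$. It follows that $U=\bigoplus U_i$ and
$\h(U)=\prod\h(U_i)$. So $\Tr_F\h(U)\simeq\Tr_{F_1}\h(U_1)$, where $F_1$ is the
stabilizer of $U_1$. We may therefore assume that the system is full or
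symplectic. In the second case $F$ acts by similitudes, with a multiplier $\nu$.

We consider the kernel and the image of $\Tr_F\h(U)\to W(U_F)$.

{\it The kernel.} The space $\h(U)$ is the direct sum of two $F$-stable
subspaces: the span of the $\theta_\varphi$, and the subalgebra $\h_0$ spanned by
the $(X^a-1)\theta_\varphi$ with $\varphi\in T_a$. The elements of $\h_0$ are
those which preserve $J$. So the kernel is an ideal of $\Tr_F\h_0$. The action on
$J/J^2$ maps $\Tr_F\h_0$ onto $\Tr_F\mathfrak{a}$ with nilpotent kernel, where
$\mathfrak{a}$ is $\mathfrak{gl}(k\otimes U)$ in the full case and
$\mathfrak{sp}(k\otimes U)$ in the symplectic case.

Now $I=\Tr_F\End_k(k\otimes U)$ is an ideal of the associative algebra
$\End_{kF}(k\otimes U)$. Modulo a nilpotent ideal it is a product of matrix
algebras. In the full case $\Tr_F\mathfrak{a}=I$. In the symplectic case the
adjoint involution commutes with $F$, and $\Tr_F\mathfrak{a}$ is the space of
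skew elements of $I$. So modulo a nilpotent ideal $\Tr_F\mathfrak{a}$ is a
product of algebras $\mathfrak{gl}_n$, $\mathfrak{so}_n$ and
$\mathfrak{sp}_{2n}$. Their nonabelian composition factors belong to $\Sim$.

{\it The image.} The trace of $X^a\theta_\varphi$ is sent to
$X^{\bar a}\theta_{\Tr\varphi}$, where
$\Tr\varphi=\sum_\gamma\gamma\varphi\in(U_F)^*$. Put $T'=\Tr\,U^*$. In the full
case the image is spanned by all $X^{\bar a}\theta_\chi$ with $\chi\in T'$. It is
isomorphic to $kA\otimes W(U_F/A)$, where $A$ is the common kernel of $T'$. As
$kA$ is local, its only possible nonabelian factor is $W(U_F/A)$.

In the symplectic case we have $\Tr\,\omega(a,\cdot)=\omega(s(a),\cdot)$, where
$s(a)=\sum_\gamma\nu(\gamma)^{-1}\gamma a$. If $\nu(\gamma)\ne1$ for some
$\gamma$, then $\gamma a-a$ is zero in $U_F$ and
$s(\gamma a-a)=(\nu(\gamma)-1)s(a)$. So $a\mapsto(\bar a,s(a))$ maps $U$ onto
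$U_F\times s(U)$, and the image is the same as in the full case. If $\nu$ is
trivial, then $\omega'(\bar a,\bar b)=\omega(s(a),b)$ is an alternating form on
$U_F$. Let $A$ be its radical and $2n$ its rank. The
$X^{\bar a}\theta_{\omega'(\bar a,\cdot)}$ span an ideal of the image with
abelian quotient. By (\ref{witt}) this ideal is zero or isomorphic to
$kA\otimes\mathfrak{b}_n$.
\end{Proof}

\section{The Lie algebra $L(\Gamma,P)$ of a $p$-central group}

In this section $P$ is a $p$-central $p$-group. Since $p$ is odd, $P/\Omega(P)$
is again $p$-central \cite[Theorem 1]{Bu}. By induction, the elements of order
dividing $p^j$ form a subgroup $\Omega_j$, and $\Omega_{j+1}/\Omega_j$ is central
in $P/\Omega_j$. The {\em level} of $x$ in $P$ is the least $j\ge0$ with
$[x,P]\subset\Omega_j$. The elements of level at most $j$ form a normal subgroup
$P_j$, which contains $\Omega_{j+1}$. For $j\ge1$ the commutator induces a map
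$$\beta_j:P_j\times P\longrightarrow\Omega_j/\Omega_{j-1}$$
which is a homomorphism in each variable.

\begin{Lem}\label{level}
Let $x\in P$ have level $j\ge1$, let $\psi\in\Hom(C_P(x),\F_p)$, and put
$\varphi=\cor_{C_P(x)}^P\psi$.
\begin{enumerate}
\item[(i)] $\varphi$ vanishes on $P_{j-1}$.
\item[(ii)] If $\varphi(P_j)\ne0$, then $\beta_j(x,P)$ has order $p$, and there
is an isomorphism $\mu:\beta_j(x,P)\to\F_p$ such that
$\varphi(y)=\mu(\beta_j(x,y))$ for all $y\in P_j$.
\end{enumerate}
\end{Lem}

\begin{Proof}
Let $C$ be the kernel of $\beta_j(x,\cdot)$. It contains $C_P(x)$ and $P_{j-1}$,
and $P/C$ is elementary abelian and nontrivial. The level of $x$ in $C$ is
exactly $j-1$. Indeed, if $j\ge2$ and $g\notin C$, then $g^p\in C$, and since $p$
is odd we have $[x,g^p]\equiv[x,g]^p\not\equiv1$ modulo $\Omega_{j-2}$.

For $C\le H<P$ put $\varphi_H=\cor_{C_P(x)}^H\psi$. As $H$ is normal and its
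index is divisible by $p$, we have for $y\in H$
\begin{equation}\label{sum}
\varphi(y)=\sum_{t\in P/H}\varphi_H(t^{-1}yt)=\sum_{t\in P/H}\varphi_H([y,t]).
\end{equation}

{\it (i)}\ : We use induction on $j$ and take $H=C$. If $y\in P_{j-1}$, then
$[y,t]\in\Omega_{j-1}$. The form $\varphi_C$ vanishes on $\Omega_{j-1}$. This is
trivial for $j=1$. For $j\ge2$ it follows from the induction hypothesis, because
$\Omega_{j-1}\le P_{j-2}$.

{\it (ii)}\ : Let $y\in P_j\cap C$. Since $\varphi_C$ vanishes on $\Omega_{j-1}$,
the function $t\mapsto\varphi_C([y,t])$ is a homomorphism $P/C\to\F_p$. Its sum
over $P/C$ is zero, so $\varphi(y)=0$.

Now let $y\in P_j$ satisfy $\varphi(y)\ne0$, so that $y\notin C$, and put
$H=C\langle y\rangle$. The level of $x$ in $H$ is $j$. By {\it (i)}, $\varphi_H$
vanishes on $\Omega_j\le P_{j-1}$. If $H\ne P$, then (\ref{sum}) gives
$\varphi(y)=0$. Hence $|P:C|=p$, and $\varphi$ and $\beta_j(x,\cdot)$ have the
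same kernel on $P_j$.
\end{Proof}

Let $Q$ be a $p$-group containing $P$ as a normal subgroup. Put $V=P/\Phi(P)$,
and denote by $\bar x$ the image of $x\in P$ in $V_Q$. Every derivation of $kP$
preserves the kernel of $kP\to kV$, which is generated by commutators and by
$p$th powers $(g-1)^p$. So we have morphisms
$$L(Q,P)\stackrel{\rho}{\longrightarrow}W(V)^Q\longrightarrow W(V_Q).$$
The composite sends the element $\psi\in\Hom(C_Q(x),\F_p)$ of the summand of $x$
to $X^{\bar x}\theta_{\varphi_{x,\psi}}$, where $\varphi_{x,\psi}$ is the
restriction of $\cor_{C_Q(x)}^Q\psi$ to $P$.

For $a\ne0$ let $T_a$ be the span of the $\varphi_{x,\psi}$ with $\bar x=a$, and
put $T_0=V_Q^*$. The generators of $\langle x\rangle$ all have the same
centralizer, so this is a system on $V_Q$. The image of $L(Q,P)$ is an ideal of
$\h(V_Q)$ with abelian quotient.

\begin{Prop}\label{good}
This system is good.
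\end{Prop}

\begin{Proof}
Put $S_x=C_Q(x)P$, and let $\varphi^P_{x,\psi}$ be the corestriction to $P$ of
the restriction of $\psi$ to $C_P(x)$. It is $S_x$-invariant, and the Mackey
formula gives
\begin{equation}\label{mackey}
\varphi_{x,\psi}(y)=\sum_{g\in Q/S_x}\varphi^P_{x,\psi}(y^g),\qquad
y\in P,\quad y^g=g^{-1}yg.
\end{equation}
The summands are constant on the orbits of the $p$-group $S_y$ on $Q/S_x$, so
only its fixed points contribute. With Lemma \ref{level} we obtain:
\begin{itemize}
\item[$(*)$] if $\varphi_{x,\psi}(y)\ne0$, then the level of $x$ is at most that
of $y$, and $S_y$ is conjugate to a subgroup of $S_x$.
\end{itemize}

Let $U=U_2/U_1$ be an irreducible subquotient which has a root. Call $(x,\psi)$
{\em active} if $\bar x\in U_2\setminus U_1$ and $\varphi_{x,\psi}(U_2)\ne0$. The
active pairs give a spanning set of roots of $U$. Draw an arrow from $(y,\chi)$
to $(x,\psi)$ if $\varphi_{x,\psi}(y)\ne0$. The vectors of the active pairs which
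can be reached from a given one span a nonzero invariant subspace, hence all of
$U$. So every active pair can be reached from every other. By $(*)$, all active
$x$ have the same level $j$, and the groups $S_x$ are conjugate. Conjugating a
pair does not change its root, so we only keep the active pairs for which $S_x$
is a fixed subgroup $S$.

Suppose that $j=0$. Then $x\in Z(P)$ and $C_Q(x)=S$ for these pairs. Let $Y$ be
the group of those $y\in Z(P)$ which are centralized by $S$ and satisfy
$\bar y\in U_2$. It maps onto $U$. If $y\in Y$ and $\bar y\notin U_1$, then some
active form is nonzero on $y$, and $(*)$ gives $C_Q(y)=S$. So $(y,\psi)$ is
active whenever $(x,\psi)$ is, with the same form. The active forms span $U^*$,
so the system on $U$ is full.

Suppose that $j\ge1$, and let $(x,\psi)$ and $(y,\chi)$ be active. Since $U$ is
spanned by images of elements of $P_j$, Lemma \ref{level} {\it (ii)} applies to
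both pairs. It gives lines $\ell_x=\beta_j(x,P)$ and $\ell_y=\beta_j(y,P)$, and
isomorphisms $\mu_x$ and $\mu_y$ from them to $\F_p$. The fixed points of $S$ on
$Q/S$ form the group $N_Q(S)/S$. Summing over this group, (\ref{mackey}) becomes
$$\varphi_{x,\psi}(y)=\sum_g\mu_x\big(\beta_j(x,y^g)\big),\qquad
  \varphi_{y,\chi}(x)=-\sum_g\mu_y\big(\beta_j(x,y^g)^{g^{-1}}\big).$$
If $\beta_j(x,y^g)\ne0$, then $\ell_y^g=\ell_x$, and $z\mapsto\mu_y(z^{g^{-1}})$
is a multiple $c_g\mu_x$ with $c_g\ne0$. An element of $Q$ which stabilizes a
line acts trivially on it. So $c_g=c$ does not depend on $g$, and
$\varphi_{y,\chi}(x)=-c\,\varphi_{x,\psi}(y)$. If there is no such $g$, both
sides vanish. When the two pairs are equal we have $c=1$, so
$\varphi_{x,\psi}(x)=0$. By Lemma \ref{sympl}, the system on $U$ is symplectic.
\end{Proof}

\begin{Thm}\label{central}
If $P$ is a $p$-central normal $p$-subgroup of $\Gamma$, then
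$\cf L(\Gamma,P)\subset\Sim$.
\end{Thm}

\begin{Proof}
For $P\le H\le\Gamma$ let $\g(H)$ be the image of $\rho:L(H,P)\to W(V)^H$. The
kernel of $\rho$ is solvable. Indeed, restriction to $P$ has abelian kernel, and
the kernel of $kP\to kV$ lies in $J(kP)^2$. So we have to study $\g(\Gamma)$.
Under $\rho$, restriction becomes inclusion and corestriction becomes the
relative trace $\Tr$.

For a $p$-subgroup $Q\ge P$, the space $\g_Q=\Tr_Q^\Gamma\g(Q)$ is an ideal of
$\g(\Gamma)$. It is all of $\g(\Gamma)$ if $Q$ is a Sylow subgroup. Given
$\mathfrak{s}\in\cf\g(\Gamma)$, choose $Q$ minimal with $\mathfrak{s}\in\cf\g_Q$,
and put $F=N_\Gamma(Q)/Q$. Let $\mathfrak{j}$ be the ideal
$\sum_{P\le Q'<Q}\Tr_{Q'}^Q\g(Q')$ of $\g(Q)$. By the Mackey formula, the
morphism $\g_Q\to\g(Q)/\mathfrak{j}$ has image $\Tr_F(\g(Q)/\mathfrak{j})$. If
$f$ is in its kernel and $g\in\g(Q)$, then
$$[f,\Tr_Q^\Gamma g]=\Tr_Q^\Gamma[f,g]\in\sum_{P\le Q'<Q}\g_{Q'}.$$
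By the minimality of $Q$, the algebra $\mathfrak{s}$ is a composition factor of
the image, and hence of $\Tr_F\g(Q)$.

The $F$-equivariant morphism $\g(Q)\to\h(V_Q)$ has solvable kernel. Indeed, the
$Q$-linear maps $k\otimes V\to k\otimes[V,Q]$ raise the filtration
$V\supset[V,Q]\supset[V,Q,Q]\supset\cdots$, so they form a nilpotent algebra. The
image of this morphism is an ideal with abelian quotient. By Lemma \ref{norm},
$\mathfrak{s}\in\cf\Tr_F\h(V_Q)$. Propositions \ref{good} and \ref{norms} now
give $\mathfrak{s}\in\Sim$.
\end{Proof}

\section{Application to group algebras and their blocks}

\begin{Thm}\label{main}
Let $k$ be an algebraically closed field of characteristic $p\ge5$ and
$\mathfrak{s}$ a simple Lie algebra over $k$. The following conditions are
equivalent:
\begin{enumerate}
\item[(i)] $\mathfrak{s}$ is a composition factor of $\Ho^1(B,B)$ for a block $B$
of $kG$, where $G$ is a finite group satisfying {\rm (M)}.
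\item[(ii)] $\mathfrak{s}$ is a composition factor of $\Ho^1(kG,kG)$ for a finite
solvable group $G$ with a normal Sylow $p$-subgroup.
\item[(iii)] $\mathfrak{s}$ is isomorphic to one of $\mathfrak{psl}_n$
$(n\ge2)$, $\mathfrak{so}_n$ $(n\ge5)$, $\mathfrak{sp}_{2n}$ $(n\ge2)$, $W(n,1)$
$(n\ge1)$, $\mathfrak{b}_n$ $(n\ge1)$.
\end{enumerate}
\end{Thm}

\begin{Proof}
The Lie algebra $\Ho^1(kG,kG)=L(G,G)$ is the product of the $\Ho^1(B,B)$.

{\it (ii)}\ $\Rightarrow$\ {\it (i)}\ : Solvable groups satisfy (M).

{\it (i)}\ $\Rightarrow$\ {\it (iii)}\ : This follows from Theorems
\ref{reduction} and \ref{central}.

{\it (iii)}\ $\Rightarrow$\ {\it (ii)}\ : If $P$ is elementary abelian of rank
$n$, then $L(P,P)=W(n,1)$ and the system on $V=P$ is full.

Next let $\tilde V=(\Z/p^2\Z)^{2n}$ carry a unimodular alternating form, with
reduction $\omega$ modulo $p$. Let $P=\tilde V\times\F_p$ with the product
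$$(a,s)(b,t)=(a+b,\ s+t+{\textstyle\frac12}\omega(a,b)).$$
Then $\Omega(P)=Z(P)=\Phi(P)$ and $V=\tilde V/p\tilde V$. An element
$x\notin Z(P)$ has level $1$, so $T_{\bar x}\subset\F_p\,\omega(\bar x,\cdot)$ by
Lemma \ref{level}. Take $y\notin C_P(x)$. Projection to $\tilde V$ shows that
$y^p\notin\Phi(C_P(x))$. So there is $\psi\in\Hom(C_P(x),\F_p)$ with
$(\cor\,\psi)(y)=\psi(y^p)\ne0$. Hence the system on $V$ is symplectic,
$\g(P)=\h(V)$, and $\cf L(P,P)=\{\mathfrak{b}_n\}$.

Now let $P$ be one of these two groups and $G=P\rtimes F$. Here $F$ is a
nontrivial $p'$-group of linear automorphisms of $P$, respectively of isometries
of $\tilde V$, whose nonidentity elements fix no nonzero vector of $V$. The
centralizer of an element of $G\setminus P$ has Sylow $p$-subgroup $E$, which is
$1$ in the first case and $0\times\F_p$ in the second. So
$L(G,G)=L(G,P)+T(G,G)$. The ideal $T(G,G)$ is nilpotent by Lemma \ref{square}
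{\it (i)}. Therefore
$$\cf L(G,G)=\cf L(G,P)=\cf\Tr_F\h(V).$$
Since $V_F=0$, the proof of Proposition \ref{norms} shows that this set is
$\cf\mathfrak{a}^F$, where $\mathfrak{a}$ is $\mathfrak{gl}(k\otimes V)$,
respectively $\mathfrak{sp}(k\otimes V)$.

Taking $F=\{\pm1\}$ gives $\mathfrak{psl}_n$ and $\mathfrak{sp}_{2n}$. Finally,
write $\tilde V=(\Z/p^2\Z)^2\otimes(\Z/p^2\Z)^n$, with the tensor product of the
determinant form and the standard symmetric form. Let $F$ be the quaternion group
of order $8$, embedded in ${\rm SL}_2(\Z/p^2\Z)$ and acting on the first factor.
Then $\End_{kF}(k\otimes V)$ is the algebra of $n\times n$ matrices, and the
adjoint involution is transposition. Hence $\mathfrak{a}^F=\mathfrak{so}_n$.
\end{Proof}

\begin{Cor}
Let $p\ge5$ and let $\Lambda$ be a $k$-algebra derived equivalent to a block of a
finite $p$-solvable group. Then every nonabelian composition factor of
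$\Ho^1(\Lambda,\Lambda)$ belongs to $\Sim$. In particular none has type $G_2$,
$F_4$, $E_6$, $E_7$ or $E_8$.
\end{Cor}

\begin{Proof}
The Lie algebra $\Ho^1(\Lambda,\Lambda)$ is a derived invariant \cite{Ke}.
\end{Proof}

\begin{Rem}
Condition {\rm (M)} is used only once, in the proof of Theorem \ref{reduction},
to ensure that the product of the components has a center of order prime to $p$.
Theorem \ref{main} would hold for all finite groups if $\varepsilon T(\Gamma,G)$
were known to be solvable at that step without this assumption. We leave this
question open.
\end{Rem}

\end{document}
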